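\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The acyclic extensions of perfect Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article settles the acyclicity problem for Leibniz algebras: must a finite dimensional Leibniz algebra in characteristic zero be semisimple if its Leibniz homology vanishes in all positive degrees? Semisimple algebras are acyclic in this sense, and T. Pirashvili has conjectured that no other Lie algebra is. We show that for Leibniz algebras the answer is negative, and we determine all the Lie quotients which occur. Every finite dimensional perfect Leibniz algebra is a quotient of a finite dimensional acyclic one. A finite dimensional Lie algebra is the largest Lie quotient of a finite dimensional acyclic Leibniz algebra if and only if its first two homology groups vanish. The conjecture for Lie algebras is left open. As in S. Covez's integration of Leibniz algebras, we view a Leibniz algebra as an extension of a Lie algebra by an anti-symmetric representation, and we move one argument into the coefficients. The problem becomes one about modules over a perfect Lie algebra, which we solve with the Borel--Weil theorem. We close with a non-semisimple acyclic Leibniz algebra of dimension $10$, the smallest possible.
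\end{abstract}

\section*{Introduction}
In this article we answer the \textit{acyclicity problem} for Leibniz algebras. We work over a field $\K$ of characteristic zero, and all Lie and Leibniz algebras are finite dimensional. A \textit{(left) Leibniz algebra} is a vector space $\Lh$ with a bilinear bracket such that
$$
[a,[b,c]] = [[a,b],c] + [b,[a,c]].
$$
It has a largest Lie quotient $\Lh_{Lie}$, and it is called \textit{semisimple} when $\Lh_{Lie}$ is semisimple. It also has homology groups $HL_n(\Lh)$, defined by J.-L. Loday (cf. \cite{Loday}), and we call it \textit{acyclic} when $HL_n(\Lh)=0$ for all $n \geq 1$. P. Ntolo \cite{Ntolo} and T. Pirashvili \cite{Pir94} proved that semisimple Lie algebras are acyclic. The same holds for semisimple Leibniz algebras; J. Feldvoss and F. Wagemann \cite{FW} even give a vanishing theorem for arbitrary finite dimensional coefficients. The problem is the converse.
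\begin{center}
\textit{Is every acyclic Leibniz algebra semisimple?}
\end{center}

For Lie algebras, a positive answer is the ``Weak Conjecture'' of Pirashvili \cite{Pir13}.\footnote{According to \cite{BW1}, the article \cite{Pir13} also contains a ``Strong Conjecture''. We know \cite{Pir13} only through \cite{BW1,BW2}, so we have stated the problem for Leibniz algebras in our own words.} It amounts to saying that a perfect Lie algebra $\Lg$ with $H^*(\Lg,\Lg)=0$ is semisimple. Vanishing in low degrees is known to be insufficient. E. Angelopoulos \cite{Ang} and S. Benayadi \cite{Ben} found perfect non-semisimple Lie algebras without center or outer derivations, and the example of \cite{ABBP} also has $H^2(\Lg,\K)=H^2(\Lg,\Lg)=0$. In the other direction, D. Burde and F. Wagemann proved the conjecture when the radical is abelian and showed that Benayadi's algebra of dimension $25$ is not a counterexample (\cite{BW1}, see also \cite{BW2}). As far as we know, no non-semisimple algebra, Lie or Leibniz, had been shown to be acyclic.\par

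We prove that non-semisimple acyclic Leibniz algebras exist, and that the only restrictions on their quotients come from the degrees $1$ and $2$ (Theorems \ref{first theorem} and \ref{main theorem}).
\begin{enumerate}
\item A Leibniz algebra is a quotient of an acyclic Leibniz algebra if and only if it is perfect.
\item A Lie algebra is the quotient of an acyclic Leibniz algebra by its left center if and only if it is perfect.
\item A Lie algebra $\Lg$ is isomorphic to $\Lh_{Lie}$ for an acyclic Leibniz algebra $\Lh$ if and only if $H_1(\Lg,\K)=H_2(\Lg,\K)=0$.
\end{enumerate}
The third statement has the same form as M. Kervaire's description of the fundamental groups of high dimensional homology spheres \cite{Kervaire}. The algebras we build are in general not Lie algebras, and we do not decide Pirashvili's conjecture for Lie algebras (cf. Remark \ref{Lie case}). Our results show that it becomes false if one allows Leibniz algebras, or if one replaces the adjoint module by a finite dimensional module which maps onto it.\par

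Our starting point is the idea by which S. Covez integrated Leibniz algebras \cite{Covez}. He writes a Leibniz algebra $\Lh$ as an extension of a Lie algebra $\Lg$ by an anti-symmetric representation $\La$. He then moves the last argument of the $2$-cocycle into the coefficients, and obtains a $1$-cocycle with values in $\Hom(\Lg,\La)$, to which ordinary Lie theory applies. We use this in the opposite direction, to produce Leibniz algebras. Such a $1$-cocycle describes an extension of $\Lg$-modules $\La \hookrightarrow \Lh \twoheadrightarrow \Lg$. Moving the last argument in every degree shows that the Leibniz algebra $\Lh$ is acyclic exactly when the Lie algebra homology $H_*(\Lg,\Lh)$ is zero. Thus we may enlarge $\La$ without changing the Lie algebra whose homology we compute.\par

It remains to write the adjoint module of a perfect Lie algebra as a quotient of a finite dimensional module without homology. Killing a given class by a finite dimensional change of coefficients is a classical subject (cf. J.-L. Koszul \cite{Koszul}), but here no new class may appear in any degree. Write $\Lg=\Ls\ltimes\Ln$ with $\Ls$ semisimple and $\Ln$ nilpotent. We need a module $M$ such that $H_*(\Ln,M)$ has no $\Ls$-invariants. We first give up the symmetry under $\Ls$ and keep only a Borel subgroup. A truncated induced module then provides an $\Ln$-module whose homology avoids the weight $0$. Next we restore the symmetry by twisting with a large dominant weight $\nu$ and taking sections over the flag variety. This turns each weight $\beta$ of the homology into a simple module $V(\nu+\beta)$. The module $V(\nu)$ is therefore absent, and tensoring with its dual gives $M$. The use of a large weight to exchange weight multiplicities for multiplicities of simple modules is well known in representation theory (cf. \cite{PRV}).
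\vskip 0.2cm
\noindent
The three sections are organized as follows.

\subsection*{Section 1: Leibniz algebras}
We recall how Leibniz algebras arise from modules over Lie algebras, following \cite{LP,Covez}, and we derive the criterion for acyclicity (Corollary \ref{criterion}). The proof merges into one the two filtrations introduced by Pirashvili in \cite{Pir94}. For Lie algebras the criterion is due to him (cf. \cite{Pir13,BW1}), and we claim no novelty for this section.

\subsection*{Section 2: Modules over perfect Lie algebras}
We collect the classical tools: the Hochschild--Serre spectral sequence, equivariant modules over the radical, and induction from a Borel subgroup.

\subsection*{Section 3: Acyclic modules and acyclic Leibniz algebras}
The new results are here. We carry out the two steps described above (Propositions \ref{avoid a height} and \ref{zero weight}). We deduce that every finite dimensional module without coinvariants is a quotient of a finite dimensional module without homology (Theorem \ref{module theorem}), and then our main theorem (Theorem \ref{main theorem}). The last part gives an explicit acyclic Leibniz algebra of dimension $10$ over the Lie algebra of Euclidean motions of $3$-space, and proves that all smaller acyclic algebras are semisimple.

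\section{Leibniz algebras}
Let $\Lh$ be a Leibniz algebra. It is \textit{perfect} if $[\Lh,\Lh]=\Lh$. Its \textit{left center} $Z_L(\Lh)=\{a \in \Lh \mid [a,-]=0\}$ is a two-sided ideal. The span $\Lh_{ann}$ of the squares $[a,a]$ is a two-sided ideal contained in $Z_L(\Lh)$, and $\Lh_{Lie}=\Lh/\Lh_{ann}$.\par
Let $\Lg$ be a Lie algebra. By a \textit{cover} of $\Lg$ we mean a finite dimensional $\Lg$-module $\Lh$ with a surjective morphism of modules $p:\Lh\to\Lg$ onto the adjoint module. The formula
\begin{equation}\label{bracket}
[a,b]=p(a).b
\end{equation}
gives $p([a,b])=[p(a),p(b)]$, so the Leibniz identity follows from the module axiom. Hence a cover is a Leibniz algebra, $p$ is a morphism of algebras, and $\La=\ker p$ lies in $Z_L(\Lh)$. Conversely, every Leibniz algebra $\Lh$ is a cover of $\Lh_{Lie}$, which acts by left multiplication. After the choice of a linear section of $p$, the action on $\Lh=\Lg\oplus\La$ reads
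$$
x.(y,b)=\big([x,y],\,x.b+\omega(x,y)\big).
$$
Here $\omega$ is the Leibniz $2$-cocycle of the extension of algebras, and $x\mapsto\omega(x,-)$ is the Lie $1$-cocycle of the extension of modules. This is the correspondence of \cite[Proposition 1.1]{Covez}.
\vskip 0.2cm
Let $p:\Lh\to\Lg$ be a cover and $M$ a $\Lg$-module. We put $CL_n(\Lh,M)=\Lh^{\otimes n}\otimes M$ and
\begin{equation}\label{differential}
d(a_1\otimes\dots\otimes a_n\otimes m)=\sum_{i=1}^n(-1)^i\,a_1\otimes\dots\otimes a_{i-1}\otimes p(a_i).(a_{i+1}\otimes\dots\otimes a_n\otimes m),
\end{equation}
where $\Lg$ acts diagonally on tensor products. The map $d$ is $\Lg$-equivariant and satisfies $d(a\otimes c)=-p(a).c-a\otimes dc$, so $d^2=0$ by induction on $n$. We denote the homology by $HL_*(\Lh,M)$. The same formula with exterior products defines the Chevalley--Eilenberg differential $\partial$ on $\Lambda^*\Lg\otimes M$, whose homology is $H_*(\Lg,M)$. Therefore $p$ induces a surjective morphism of complexes
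$$
\pi:CL_*(\Lh,M)\to\Lambda^*\Lg\otimes M.
$$
For the trivial module $\K$ we recover Loday's complex and the groups $HL_n(\Lh)$. In this case the last term of \eqref{differential} is zero, so the last factor $\Lh$ can be moved into the coefficients:
\begin{equation}\label{shift}
HL_{n+1}(\Lh)=HL_n(\Lh,\Lh)\qquad\text{for all } n\geq0.
\end{equation}
This is the homological form of the correspondence above (cf. \cite[Lemma 2.2]{Pir94}). The first two degrees give necessary conditions for acyclicity.

\begin{proposition}\label{necessary}
Let $\Lh$ be an acyclic Leibniz algebra and $\Lg=\Lh_{Lie}$. Then $\Lh$ is perfect and $H_1(\Lg,\K)=H_2(\Lg,\K)=0$.
\end{proposition}
\begin{proof}
We have $HL_1(\Lh)=\Lh/[\Lh,\Lh]$, so $\Lh$ and $\Lg$ are perfect. Let $\omega:\Lambda^2\Lg\to\K$ be a cocycle. The linear form $\omega\circ\pi$ on $\Lh^{\otimes2}$ vanishes on boundaries, hence on cycles because $HL_2(\Lh)=0$. Thus there is a linear form $f$ on $\Lh$ with $\omega(p(a),p(b))=f([a,b])$. As $\omega$ is alternating, $f$ vanishes on $\Lh_{ann}$ and descends to $\Lg$. So $\omega$ is a coboundary.
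\end{proof}

\begin{proposition}\label{comparison}
Let $p:\Lh\to\Lg$ be a cover and $M$ a $\Lg$-module. Then $HL_*(\Lh,M)=0$ if and only if $H_*(\Lg,M)=0$.
\end{proposition}
\begin{proof}
Put $C_n=CL_n(\Lh,M)$ and $R_j=\ker(\Lh^{\otimes j}\to\Lambda^j\Lg)$. We have $R_0=0$ and $R_{j-1}\otimes\Lh\subseteq R_j$. Hence the subspaces
$$
F_jC_n=R_i\otimes C_{n-i},\qquad i=\min(j,n),
$$
increase with $j$, start at $F_0C=0$, and have union $\ker\pi$. For $u\in\Lh^{\otimes i}$ and $c\in C_q$, cutting the sum \eqref{differential} after its first $i$ terms gives
$$
d(u\otimes c)=d'(u\otimes c)+(-1)^iu\otimes dc,
$$
where $d'$ is the differential of $CL_*(\Lh,C_q)$. Since $\pi$ is a morphism of complexes also for the coefficient module $C_q$, we have $d'(R_i\otimes C_q)\subseteq R_{i-1}\otimes C_q$. It follows that each $F_jC$ is a subcomplex, and that for $j\geq1$
$$
F_jC_*/F_{j-1}C_*\cong\big(R_j/(R_{j-1}\otimes\Lh)\big)\otimes C_{*-j},
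$$
with differential $(-1)^j\,\mathrm{id}\otimes d$.\par
Suppose that $HL_q(\Lh,M)=0$ for all $q<n$. Then these quotients have no homology in degrees $\leq n$, and neither has $\ker\pi$. The long exact sequence gives $HL_n(\Lh,M)\cong H_n(\Lg,M)$. Both implications follow by induction on $n$.
\end{proof}

Taking $M=\Lh$ and using \eqref{shift}, we obtain the criterion on which the article rests.

\begin{corollary}\label{criterion}
A cover $\Lh$ of $\Lg$ is an acyclic Leibniz algebra if and only if $H_*(\Lg,\Lh)=0$.
\end{corollary}

\section{Modules over perfect Lie algebras}
\subsection{Acyclic modules}
Let $\Lg$ be a perfect Lie algebra, with Levi decomposition $\Lg=\Ls\ltimes\Ln$. The radical $\Ln$ is contained in $[\Lg,\Lg]$, so it is nilpotent and acts by zero on every finite dimensional simple $\Lg$-module (\cite[\S5.3]{Bourbaki}). Let $U$ be the enveloping algebra of $\Ln$ and $I$ its augmentation ideal. Every finite dimensional $\Lg$-module is then annihilated by a power of $I$.\par
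We call a $\Lg$-module $M$ \textit{acyclic} if $H_n(\Lg,M)=0$ for all $n\geq0$. In degree $0$ this says that $\Lg.M=M$, a property which passes to quotients.

\begin{proposition}\label{Hochschild Serre}
A finite dimensional $\Lg$-module $M$ is acyclic if and only if $H_*(\Ln,M)^{\Ls}=0$.
\end{proposition}
\begin{proof}
By Whitehead's theorem, a non-trivial finite dimensional simple $\Ls$-module has no homology. So the Hochschild--Serre spectral sequence \cite{HS} converging to $H_*(\Lg,M)$ has
$$
E^2_{i,j}=H_i(\Ls,\K)\otimes H_j(\Ln,M)^{\Ls}.
$$
If this page is zero, then $M$ is acyclic. Otherwise the term $E^2_{0,j}$ of its lowest non-zero row survives.
\end{proof}

\subsection{Equivariant modules}
Until the end of this section, $\K$ is algebraically closed. Let $S$ be the simply connected algebraic group with Lie algebra $\Ls$. It acts on $\Ln$ by automorphisms. We fix a maximal torus $T$, a system of positive roots, and the Borel subgroup $B\supseteq T$ whose roots are the \textit{negative} ones. A weight $\lambda$ defines a one dimensional $B$-module $\K_\lambda$. If $\lambda$ is dominant, $V(\lambda)$ is the simple $S$-module of highest weight $\lambda$. The \textit{height} of a weight is the integer
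$$
\hgt(\lambda)=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle.
$$
It is additive, and it is positive on positive roots and on non-zero dominant weights.\par
Let $H$ be $B$ or $S$. An \textit{$(\Ln,H)$-module} is an $\Ln$-module $E$ with a rational action of $H$ for which the action map $\Ln\otimes E\to E$ is equivariant. Then $\Lambda^*\Ln\otimes E$ is a complex of $H$-modules. The finite dimensional $(\Ln,S)$-modules are exactly the finite dimensional $\Lg$-modules. We let $\Ln$ act by zero on $\K_\lambda$, on $V(\lambda)$ and on its dual.

\subsection{Induced modules}
For a finite dimensional $B$-module $E$, let $\Gamma(E)$ be the space of regular maps $\varphi:S\to E$ such that $\varphi(sb)=b^{-1}\varphi(s)$ for all $s \in S$ and $b\in B$. It is a finite dimensional $S$-module under left translation. We use three standard facts (\cite[I.3, II.4.5 and II.5.6]{Jantzen}).
\begin{enumerate}
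\item[$(\Gamma_1)$] The functor $\Gamma$ is left exact.
\item[$(\Gamma_2)$] (Borel--Weil--Bott) If $\lambda$ is dominant, then $\Gamma(\K_\lambda)\cong V(\lambda)$ and $R^1\Gamma(\K_\lambda)=0$.
\item[$(\Gamma_3)$] (Tensor identity) If $Y$ is a finite dimensional $S$-module, the map $Y\otimes\Gamma(E)\to\Gamma(Y\otimes E)$ which sends $y\otimes\varphi$ to $s\mapsto s^{-1}y\otimes\varphi(s)$ is an isomorphism of $S$-modules.
\end{enumerate}
We call $E$ \textit{dominant} if all its weights are dominant. Such a module has a filtration with quotients $\K_\lambda$, $\lambda$ dominant, so $R^1\Gamma(E)=0$. Hence $\Gamma$ is exact on dominant modules. By complete reducibility, a dominant module $E$ with weight spaces $E_\lambda$ satisfies
\begin{equation}\label{decomposition}
\Gamma(E)\cong\bigoplus_\lambda V(\lambda)^{\oplus\dim E_\lambda}.
\end{equation}
\par
If $E$ is an $(\Ln,B)$-module, then $\Gamma(E)$ becomes an $(\Ln,S)$-module, functorially in $E$, through
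\begin{equation}\label{action}
(x.\varphi)(s)=(s^{-1}x).\varphi(s),\qquad x\in\Ln,\ s\in S.
\end{equation}
If $X$ is a finite dimensional $\Lg$-module, then $(s^{-1}x).(s^{-1}v)=s^{-1}(x.v)$ for $v \in X$. So for dominant $\nu$, the map of $(\Gamma_3)$ is an isomorphism of $\Lg$-modules
\begin{equation}\label{tensor}
X\otimes V(\nu)\cong\Gamma(X\otimes\K_\nu).
\end{equation}

\section{Acyclic modules and acyclic Leibniz algebras}
We keep the notation of Section 2. In Propositions \ref{avoid a height}, \ref{zero weight} and \ref{reach} the field is algebraically closed.

\subsection{From the enveloping algebra to $(\Ln,B)$-modules}
The free module $U$ has homology only in degree $0$ and weight $0$, but it is infinite dimensional unless $\Ln=0$. Passing to a finite dimensional quotient creates new homology. We show that a prescribed positive height can be avoided, by cutting off the directions of positive height much later than the others.

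\begin{proposition}\label{avoid a height}
For all integers $r,c\geq1$, there is a $B$-stable left ideal $J\subseteq I^r$ of finite codimension in $U$ such that $H_*(\Ln,U/J)$ has no weight of height $c$.
\end{proposition}
\begin{proof}
Write $\Ln=\Ln_+\oplus\Lq$, where $\Ln_+$ is the sum of the weight spaces of height $>0$ and $\Lq$ is the sum of those of height $\leq0$. Then $\Lq$ is a subalgebra, and it is $B$-stable because the roots of $B$ are negative.\par
The terms $\Ln=\Ln^1\supseteq\Ln^2\supseteq\cdots$ of the lower central series are $T$-stable. So $\Ln$ has a basis of weight vectors which contains a basis of each $\Ln^i$. Let $x_1,\dots,x_a$ be its elements in $\Ln_+$, and $y_1,\dots,y_b$ its elements in $\Lq$. The \textit{order} of a basis vector is the largest $i$ such that it belongs to $\Ln^i$; let $\ell\geq1$ be an upper bound for these numbers. The order $o$ of a word in the basis vectors is the sum of the orders of its letters. By the Poincar\'e--Birkhoff--Witt theorem, the monomials
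$$
x^\alpha y^\beta=x_1^{\alpha_1}\cdots x_a^{\alpha_a}\,y_1^{\beta_1}\cdots y_b^{\beta_b}
$$
form a basis of $U$. Those of order $\geq k$ form a basis of $I^k$. Indeed, they belong to $I^k$ because $\Ln^i\subseteq I^i$. Conversely, $I^k$ is spanned by words of order $\geq k$, and reordering a word produces no term of smaller order because $[\Ln^i,\Ln^j]\subseteq\Ln^{i+j}$.
\vskip 0.2cm
We first cut in the directions of $\Lq$. The ideal $Q=I^r\cap U(\Lq)$ of $U(\Lq)$ is $B$-stable, and it is spanned by the $y^\beta$ of order $\geq r$. Put
$$
F=U(\Lq)/Q\qquad\text{and}\qquad P=U/UQ=U\otimes_{U(\Lq)}F.
$$
The left ideal $UQ$ is spanned by the $x^\alpha y^\beta$ with $o(y^\beta)\geq r$, so those with $o(y^\beta)<r$ give a basis of $P$. By Shapiro's lemma, the $T$-equivariant inclusion $\Lambda^*\Lq\otimes F\to\Lambda^*\Ln\otimes P$ induces an isomorphism
$$
H_*(\Lq,F)\cong H_*(\Ln,P).
$$
All weights of $\Lambda^*\Lq\otimes F$ have height $\leq0$. Hence $H_*(\Ln,P)$ has no weight of height $c$.
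\vskip 0.2cm
We now cut in the remaining directions. For $N\geq r$, the submodule $I^NP$ is spanned by the $x^\alpha y^\beta$ with $o(y^\beta)<r$ and $o(x^\alpha)+o(y^\beta)\geq N$. In such a monomial, $x^\alpha$ has at least $(N-r)/\ell$ letters, each of height $\geq1$. The heights which occur in the finite dimensional spaces $F$ and $\Lambda^*\Ln$ are bounded below independently of $N$. So we can choose $N$ such that all weights of $\Lambda^*\Ln\otimes I^NP$ have height $>c$. The projection
$$
\Lambda^*\Ln\otimes P\to\Lambda^*\Ln\otimes(P/I^NP)
$$
is then an isomorphism on the subcomplexes of height $c$. Therefore $J=UQ+I^N$ has the required properties.
\end{proof}

\subsection{From $(\Ln,B)$-modules to acyclic $\Lg$-modules}
To a finite dimensional $(\Ln,B)$-module $E$ and a dominant weight $\nu$ we associate the finite dimensional $\Lg$-module
$$
\Phi_\nu(E)=\Gamma(E\otimes\K_\nu)\otimes V(\nu)^*.
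$$
We say that $\nu$ is \textit{large for $E$} if the $B$-module $\Lambda^*\Ln\otimes E\otimes\K_\nu$ is dominant. Every sufficiently high multiple of the sum of the fundamental weights is large for $E$.

\begin{proposition}\label{zero weight}
If $\nu$ is large for $E$, then for all $j\geq0$
$$
\dim H_j(\Ln,\Phi_\nu(E))^{\Ls}=\dim H_j(\Ln,E)^T.
$$
\end{proposition}
\begin{proof}
The group $S$ acts on $\Ln$ by automorphisms, so by \eqref{action} the isomorphism
$$
\Lambda^*\Ln\otimes\Gamma(E\otimes\K_\nu)\cong\Gamma(\Lambda^*\Ln\otimes E\otimes\K_\nu)
$$
of $(\Gamma_3)$ takes the differential $\partial$ to $\Gamma(\partial)$. All subquotients of $\Lambda^*\Ln\otimes E\otimes\K_\nu$ are dominant, and $\Gamma$ is exact on dominant modules. With \eqref{decomposition}, this gives isomorphisms of $S$-modules
$$
H_j\big(\Ln,\Gamma(E\otimes\K_\nu)\big)\cong\Gamma\big(H_j(\Ln,E)\otimes\K_\nu\big)\cong\bigoplus_\beta V(\nu+\beta)^{\oplus\dim H_j(\Ln,E)_\beta}.
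$$
Since $\Ln$ acts by zero on $V(\nu)^*$, the module $H_j(\Ln,\Phi_\nu(E))$ is the tensor product of this sum with $V(\nu)^*$. By Schur's lemma, only the summands with $\beta=0$ contribute invariants, and each of them contributes a line.
\end{proof}

\begin{proposition}\label{reach}
Let $X$ be a finite dimensional $\Lg$-module and $W\subseteq X$ a non-trivial simple $\Ls$-submodule. There are a finite dimensional acyclic $\Lg$-module $M$ and a morphism of $\Lg$-modules $M\to X$ whose image contains $W$.
\end{proposition}
\begin{proof}
Let $w$ be a lowest weight vector of $W$. It spans a $B$-submodule isomorphic to $\K_{-\chi}$, where $\chi$ is dominant and non-zero. Choose $r\geq1$ with $I^rX=0$, and let $J$ be given by Proposition \ref{avoid a height} for $c=\hgt(\chi)$. Put
$$
E=(U/J)\otimes\K_{-\chi}\qquad\text{and}\qquad M=\Phi_\nu(E),
$$
with $\nu$ large for $E$. We have $H_*(\Ln,E)^T\cong H_*(\Ln,U/J)_\chi=0$. So $M$ is acyclic by Propositions \ref{zero weight} and \ref{Hochschild Serre}.\par
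As $J\subseteq I^r$, the formula $\bar u\otimes1\mapsto u.w$ defines a morphism of $(\Ln,B)$-modules $E\to X$. We tensor it with $\K_\nu$, apply $\Gamma$ and use \eqref{tensor}. The result is a morphism of $\Lg$-modules
$$
\theta:\Gamma(E\otimes\K_\nu)\to X\otimes V(\nu),
$$
and contraction with $V(\nu)^*$ turns it into a morphism of $\Lg$-modules $f:M\to X$.\par
The line $L\subseteq E$ spanned by $\bar1\otimes1$ is a $B$-submodule which is mapped injectively into $W$. By $(\Gamma_1)$, the map $\theta$ embeds $\Gamma(L\otimes\K_\nu)$ into $W\otimes V(\nu)$. The weight $\nu-\chi$ is dominant, so $\Gamma(L\otimes\K_\nu)\cong V(\nu-\chi)$ is not zero. Hence $f\big(\Gamma(L\otimes\K_\nu)\otimes V(\nu)^*\big)$ is a non-zero $S$-submodule of $W$, and it equals $W$.
\end{proof}

From now on, $\K$ is again an arbitrary field of characteristic zero.

\begin{theorem}\label{module theorem}
Let $\Lg$ be a perfect Lie algebra. A finite dimensional $\Lg$-module $X$ is a quotient of a finite dimensional acyclic $\Lg$-module if and only if $\Lg.X=X$.
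\end{theorem}
\begin{proof}
We noted in Section 2.1 that the condition is necessary. Suppose that it holds, and first let $\K$ be algebraically closed. Decompose $X$ into simple $\Ls$-modules and apply Proposition \ref{reach} to each non-trivial summand. The direct sum $M$ of the resulting modules is acyclic, and $\Ls$ acts by zero on the cokernel $Y$ of $M\to X$. The image of $\Lg$ in $\operatorname{End}(Y)$ is then both nilpotent and perfect, hence zero. Since $\Lg.Y=Y$, we get $Y=0$.\par
For general $\K$, we apply this over an algebraic closure. The module and the surjection are given by finitely many matrices, so they are defined over a finite extension $\K'$ of $\K$. Homology commutes with extension of scalars. We thus have an acyclic $(\Lg\otimes\K')$-module $M$ with a surjection onto $X\otimes\K'$. Regard $M$ as a finite dimensional $\Lg$-module over $\K$. It is still acyclic, because
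$$
\Lambda^*\Lg\otimes_{\K}M=\Lambda^*_{\K'}(\Lg\otimes\K')\otimes_{\K'}M
$$
as complexes. Finally, the $\Lg$-module $X\otimes\K'$ is a direct sum of copies of $X$, so it maps onto $X$.
\end{proof}

\subsection{From acyclic modules to acyclic Leibniz algebras}
Let $\Ll$ be a perfect Leibniz algebra, and consider it as a cover $q:\Ll\to\Lg$ of the perfect Lie algebra $\Lg=\Ll_{Lie}$. We have $\Lg.\Ll=[\Ll,\Ll]=\Ll$. Theorem \ref{module theorem} gives a finite dimensional acyclic $\Lg$-module $\Lh$ and a surjective morphism of modules $f:\Lh\to\Ll$. With $p=q\circ f$, the module $\Lh$ is a cover of $\Lg$. By Corollary \ref{criterion}, the bracket \eqref{bracket} makes it an acyclic Leibniz algebra. Moreover
$$
f([a,b])=q(f(a)).f(b)=[f(a),f(b)]\qquad\text{and}\qquad\ker f\subseteq\ker p\subseteq Z_L(\Lh).
$$
Conversely, the quotients of an acyclic Leibniz algebra are perfect by Proposition \ref{necessary}. This proves our first answer to the acyclicity problem.

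\begin{theorem}\label{first theorem}
A finite dimensional Leibniz algebra $\Ll$ is a quotient of a finite dimensional acyclic Leibniz algebra $\Lh$ if and only if it is perfect. The kernel of $\Lh\to\Ll$ can then be chosen inside the left center of $\Lh$.
\end{theorem}

If $\Ll$ is perfect and not semisimple, then $\Lh$ is not semisimple. We can be more precise and prescribe either of the two canonical Lie quotients of $\Lh$.

\begin{theorem}\label{main theorem}
Let $\Lg$ be a finite dimensional Lie algebra over a field of characteristic zero.
\begin{enumerate}
\item There is a finite dimensional acyclic Leibniz algebra $\Lh$ with $\Lh/Z_L(\Lh)\cong\Lg$ if and only if $H_1(\Lg,\K)=0$.
\item There is a finite dimensional acyclic Leibniz algebra $\Lh$ with $\Lh_{Lie}\cong\Lg$ if and only if $H_1(\Lg,\K)=H_2(\Lg,\K)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition \ref{necessary}. Let $\Lg=\Ls\ltimes\Ln$ be perfect and non-zero. By Ado's theorem it has a faithful finite dimensional module $Y$. Choose a finite dimensional simple $\Ls$-module $V$ which does not occur in $Y^*$, let $\Ln$ act on it by zero, and put
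$$
X=\Lg\oplus(Y\otimes V).
$$
The second summand has no $\Ls$-invariants, so $\Lg.X=X$. An element which annihilates the first summand is central, hence lies in $\Ln$, and $\Ln$ acts faithfully on the second summand. So $X$ is faithful.\par
Let $\Lh\to X$ be a surjection from a finite dimensional acyclic module (Theorem \ref{module theorem}), and let $p:\Lh\to\Lg$ be its first component. By Corollary \ref{criterion}, the cover $\Lh$ is an acyclic Leibniz algebra. As $\Lg$ acts faithfully on $\Lh$, formula \eqref{bracket} gives $Z_L(\Lh)=\ker p$. This proves the first statement.\par
The map $p$ induces a surjection of Lie algebras $\Lh_{Lie}\to\Lg$. Its kernel $\mathfrak{z}$ is the image of $Z_L(\Lh)$, so it is central. If $H_2(\Lg,\K)=0$, this central extension splits and $\Lh_{Lie}\cong\Lg\times\mathfrak{z}$. Since $\Lh_{Lie}$ is perfect, $\mathfrak{z}=0$.
\end{proof}

A complex semisimple Leibniz algebra is rigid (cf. \cite{FW}). Acyclic ones, in contrast, occur in uncountable families.

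\begin{corollary}
For some $n$, there are uncountably many isomorphism classes of complex acyclic Leibniz algebras of dimension $n$.
\end{corollary}
\begin{proof}
For $\lambda\in\CC\setminus\{0,1\}$, let $A_\lambda$ be the quotient of $\CC[x,y]$ by the ideal generated by the quartic $xy(x-y)(x-\lambda y)$ and the monomials of degree $5$. The Lie algebra $\Lg_\lambda=\mathfrak{sl}_2\otimes A_\lambda$ is perfect, and the endomorphism algebra of its adjoint module is $A_\lambda$. In turn, $A_\lambda$ determines the quartic up to a scalar and a linear substitution, hence the cross-ratio $\lambda$ up to finitely many choices. By Theorem \ref{main theorem} there are uncountably many non-isomorphic acyclic Leibniz algebras, and they have only countably many dimensions.
\end{proof}

\begin{remark}\label{Lie case}
A perfect Lie algebra $\Lg$ is unimodular, so Poincar\'e duality \cite{Haz} gives $H^j(\Lg,M)\cong H_{\dim\Lg-j}(\Lg,M)$. In particular, an acyclic module has no cohomology, and so no non-zero invariant vector. If an acyclic cover $p:\Lh\to\Lg$ is a Lie algebra, then $\ker p$ consists of invariant vectors, so $\Lh=\Lg$. This is why the method cannot by itself decide Pirashvili's conjecture for Lie algebras.
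\end{remark}

\subsection{Example of a non-semisimple acyclic Leibniz algebra}
The modules $\Phi_\nu(E)$ are usually large. Here we give a small example which can be checked by hand. Let $\times$ and $\langle-,-\rangle$ be the usual cross product and scalar product on $\K^3$. Let $\Lg=\Ls\ltimes\Ln$ be the Lie algebra of Euclidean motions, that is $\Ls=\Ln=\K^3$ with
$$
[(a,b),(a',b')]=(a\times a',\ a\times b'+b\times a').
$$
As an $\Ls$-module, let $\Lh$ be the sum of a trivial line $\K\tau$ and three copies of $\K^3$, whose elements we write $A(w)$, $B(w)$ and $C(w)$. We let $v\in\Ln$ act by
$$
v.A(w)=B(v\times w)+\langle v,w\rangle\tau,\qquad v.B(w)=C(v\times w),\qquad v.\tau=C(v),\qquad v.C(w)=0.
$$
These formulas are $\Ls$-equivariant. The operators of $\Ln$ commute, because
$$
u.(v.A(w))=C\big(\langle u,w\rangle v+\langle v,w\rangle u-\langle u,v\rangle w\big)
$$
is symmetric in $u$ and $v$, and a product of two of them vanishes on the other summands. So $\Lh$ is a $\Lg$-module. Write $(a,b,t,c)$ for $A(a)+B(b)+t\tau+C(c)$. The map $p(a,b,t,c)=(a,b)$ makes $\Lh$ a cover of $\Lg$, with bracket
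\begin{equation}\label{example}
[(a,b,t,c),(a',b',t',c')]=\big(a\times a',\ \ a\times b'+b\times a',\ \ \langle b,a'\rangle,\ \ a\times c'+b\times b'+t'b\big).
\end{equation}
The square of $(a,b,t,c)$ is $(0,0,\langle a,b\rangle,a\times c+tb)$. These elements span $\ker p$, so $\Lh_{Lie}=\Lg$ and $\Lh$ is not semisimple.
\vskip 0.2cm
We now compute the complex $(\Lambda^*\Ln\otimes\Lh)^{\Ls}$. The $\Ls$-modules $\Lambda^0\Ln$ and $\Lambda^3\Ln$ are trivial, while $\Lambda^1\Ln$ and $\Lambda^2\Ln$ are isomorphic to $\K^3$. So its terms have dimensions $1,3,3,1$. A basis consists of $\tau$, of $\tau_3=e_1\wedge e_2\wedge e_3\otimes\tau$, and, for $D\in\{A,B,C\}$, of
\begin{align*}
D_1&=e_1\otimes D(e_1)+e_2\otimes D(e_2)+e_3\otimes D(e_3),\\
D_2&=e_2\wedge e_3\otimes D(e_1)+e_3\wedge e_1\otimes D(e_2)+e_1\wedge e_2\otimes D(e_3).
\end{align*}
The differential is given by
\begin{equation}\label{small complex}
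\partial A_1=-3\tau,\qquad\partial A_2=2B_1,\qquad\partial B_2=2C_1,\qquad\partial\tau_3=-C_2.
\end{equation}
It pairs off the eight basis vectors, so the complex is exact. By Proposition \ref{Hochschild Serre} and Corollary \ref{criterion}, the Leibniz algebra $\Lh$ is acyclic.

\begin{proposition}
The bracket \eqref{example} defines a non-semisimple acyclic Leibniz algebra of dimension $10$. Every acyclic Leibniz algebra of dimension at most $9$ is semisimple.
\end{proposition}
\begin{proof}
Only the second statement remains. Suppose that $\Lh$ is a counterexample. Its structure constants lie in a field which embeds into $\CC$, so we may assume that $\K=\CC$. Let $\Lg=\Lh_{Lie}$ and $\La=\Lh_{ann}$. By Corollary \ref{criterion} and Remark \ref{Lie case} we have $H^*(\Lg,\Lh)=0$, and in particular $\Lh^{\Lg}=0$.\par
Let $V_m$ be the simple $\mathfrak{sl}_2$-module of dimension $m+1$. We use two facts from the table of complex non-semisimple perfect Lie algebras of dimension $\leq9$ in \cite[Section 5]{BW2}. All of them have $H^1(\Lg,\Lg)\neq0$. Those of dimension $\leq7$ are the algebras $\mathfrak{sl}_2\ltimes\Ln$, where $\Ln$ is the Heisenberg algebra of dimension $3$ or one of the abelian algebras $V_1$, $V_2$, $V_3$, $V_1\oplus V_1$.\par
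The first fact gives $\La\neq0$. A one dimensional $\Lg$-module is trivial, so $\dim\La\geq2$ and $\dim\Lg\leq7$. The modules $V_1$, $V_3$ and $V_1\oplus V_1$ carry non-zero invariant alternating forms. These give non-zero classes in $H^2(\Lg,\K)$, contrary to Proposition \ref{necessary}. Two algebras of dimension $6$ remain, and for them $\dim\La\leq3$.
\vskip 0.2cm
First let $\Ln=V_2$, so that $\Lg$ is the Euclidean algebra. If $\La^{\Ls}\neq0$, then $\La$ contains no copy of $V_2$, so $\Ln.\La^{\Ls}=0$, which contradicts $\Lh^{\Lg}=0$. Hence $\La^{\Ls}=0$, and the exact sequence
$$
H_1(\Ln,\Lh)^{\Ls}\to H_1(\Ln,\Lg)^{\Ls}\to H_0(\Ln,\La)^{\Ls}
$$
gives $H_1(\Ln,\Lg)^{\Ls}=0$. But the complex $(\Lambda^*\Ln\otimes\Lg)^{\Ls}$ is obtained from \eqref{small complex} by setting $\tau$, $\tau_3$, $C_1$ and $C_2$ equal to zero. There $A_1$ is a cycle and not a boundary, a contradiction.
\vskip 0.2cm
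Now let $\Ln$ be the Heisenberg algebra. Let $e,f\in\mathfrak{sl}_2$ be root vectors of weights $2,-2$, and let $x,y,z$ be a basis of $\Ln$ of weights $1,-1,0$, with $[e,y]=x$ and $[x,y]=z$. The Lie algebra $\Lg$ is generated by $e$, $f$ and $x$. So it suffices to find $m\in\Lh$ with $p(m)=z$ which is annihilated by these three elements.\par
If $\La\cong V_2$ as an $\Ls$-module, take an $\Ls$-invariant lift $m$ of $z$. Then $x.m$ is a vector of weight $1$ in $\La$, so it is zero. Otherwise the weights of $\La$ belong to $\{-1,0,1\}$. Let $\xi\in\Lh$ be a lift of $e$ of weight $2$. The vectors $x.\xi$ and $z.\xi$ lie in $\La$ and have weights $3$ and $2$, so they are zero. Put $m=y.(y.\xi)$. Then $p(m)=[y,[y,e]]=z$, and
$$
x.m=y.(y.(x.\xi))+2\,y.(z.\xi)=0.
$$
Finally, $e.m$ and $f.m$ lie in $\La$ and have weights $2$ and $-2$, so they are zero. In both cases $\Lh^{\Lg}\neq0$, a contradiction.
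\end{proof}

\begin{thebibliography}{ABBP92}

\bibitem[Ang88]{Ang} E. Angelopoulos. Alg\`ebres de Lie $\Lg$ satisfaisant $[\Lg,\Lg]=\Lg$, $\operatorname{Der}\Lg=\operatorname{ad}\Lg$. \textit{C. R. Acad. Sci. Paris S\'er. I Math.}, 306:523--525, 1988.

\bibitem[ABBP92]{ABBP} D. Arnal, H. Benamor, S. Benayadi and G. Pinczon. Une alg\`ebre de Lie non semi-simple rigide et sympathique. \textit{C. R. Acad. Sci. Paris S\'er. I Math.}, 315:261--263, 1992.

\bibitem[Ben96]{Ben} S. Benayadi. Structure of perfect Lie algebras without center and outer derivations. \textit{Ann. Fac. Sci. Toulouse Math. (6)}, 5:203--231, 1996.

\bibitem[Bou71]{Bourbaki} N. Bourbaki. \textit{Groupes et alg\`ebres de Lie, Chapitre I}. Hermann, Paris, 1971.

\bibitem[BW23]{BW1} D. Burde and F. Wagemann. Sympathetic Lie algebras and adjoint cohomology for Lie algebras. \textit{J. Algebra}, 629:381--398, 2023.

\bibitem[BW24]{BW2} D. Burde and F. Wagemann. Cohomology of perfect Lie algebras. arXiv:2411.14952, 2024.

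\bibitem[Cov10]{Covez} S. Covez. The local integration of Leibniz algebras. arXiv:1011.4112, 2010.

\bibitem[FW21]{FW} J. Feldvoss and F. Wagemann. On Leibniz cohomology. \textit{J. Algebra}, 569:276--317, 2021.

\bibitem[Haz70]{Haz} M. Hazewinkel. A duality theorem for cohomology of Lie algebras. \textit{Math. USSR Sb.}, 12:638--644, 1970.

\bibitem[HS53]{HS} G. Hochschild and J.-P. Serre. Cohomology of Lie algebras. \textit{Ann. of Math. (2)}, 57:591--603, 1953.

\bibitem[Jan03]{Jantzen} J. C. Jantzen. \textit{Representations of algebraic groups}. Second edition, American Mathematical Society, 2003.

\bibitem[Ker69]{Kervaire} M. Kervaire. Smooth homology spheres and their fundamental groups. \textit{Trans. Amer. Math. Soc.}, 144:67--72, 1969.

\bibitem[Kos54]{Koszul} J.-L. Koszul. Sur les modules de repr\'esentation des alg\`ebres de Lie r\'esolubles. \textit{Amer. J. Math.}, 76:535--554, 1954.

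\bibitem[Lod93]{Loday} J.-L. Loday. Une version non commutative des alg\`ebres de Lie: les alg\`ebres de Leibniz. \textit{Enseign. Math. (2)}, 39:269--293, 1993.

\bibitem[LP98]{LP} J.-L. Loday and T. Pirashvili. The tensor category of linear maps and Leibniz algebras. \textit{Georgian Math. J.}, 5:263--276, 1998.

\bibitem[Nto94]{Ntolo} P. Ntolo. Homologie de Leibniz d'alg\`ebres de Lie semi-simples. \textit{C. R. Acad. Sci. Paris S\'er. I Math.}, 318:707--710, 1994.

\bibitem[PRV67]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan. Representations of complex semi-simple Lie groups and Lie algebras. \textit{Ann. of Math. (2)}, 85:383--429, 1967.

\bibitem[Pir94]{Pir94} T. Pirashvili. On Leibniz homology. \textit{Ann. Inst. Fourier (Grenoble)}, 44:401--411, 1994.

\bibitem[Pir13]{Pir13} T. Pirashvili. On strongly perfect Lie algebras. \textit{Comm. Algebra}, 41:1619--1625, 2013.

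\end{thebibliography}
\end{document}
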